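\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Virtual Geometricity is as Rare as Primitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{reftheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}{\vspace{1ex}\noindent{\it Proof of Claim.}\hspace{0.5em}}{\hfill$\lozenge$\vspace{1ex}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mw}{\underline{w}}
\newcommand{\VG}{\mathrm{VG}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\cG}{\mathcal{G}}

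\begin{document}
\begin{abstract}
We find the exact asymptotics of the probability that a random word in a free group is virtually geometric. In rank at least three almost every virtually geometric word is primitive, so the ratio of virtually geometric words to geometric words tends to $1$. For cyclically reduced words in rank two the ratio tends to $\zeta(7)$. This answers a question of Cashen and Manning.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\F$ is the free group on $x_1,\dots,x_r$, where $r\geq 2$, and $\C\subset\F$ is the set of cyclically reduced words. We write $|w|$ for the length of a word and $\|w\|$ for the length of its conjugacy class, that is, of its cyclic reduction. A word is \emph{primitive} if it belongs to a basis of $\F$. A \emph{multiword} is a finite list of words.

\begin{definition}
Regard $\F$ as the fundamental group of an orientable handlebody $H$. A multiword is \emph{geometric} if its conjugacy classes are represented by disjoint simple closed curves in $\partial H$. It is \emph{virtually geometric} if the collection of all its elevations to some finite cover of $H$ is geometric. It is \emph{non-orientably geometric} if it is represented by disjoint simple closed curves in the boundary of a non-orientable handlebody.
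\end{definition}

\begin{remark}
Geometricity is preserved by deleting words, by repeating words, and by passing to finite covers. A basis is geometric, so primitive words are geometric.
\end{remark}

Gordon and Wilton \cite{GW} introduced virtual geometricity in order to find surface subgroups in doubles of free groups. They showed that Baumslag--Solitar words such as $b^{-1}a^2ba^{-3}$ are virtually geometric. Manning \cite{Man} found the first words that are not, and Cashen \cite{Cas} characterized the property by means of the relative JSJ decomposition. Y\"uksel \cite{Yuk} has recently obtained further non-examples from the homology of finite covers.

Let $B$ be $\F$ or $\C$, and pick a word uniformly among those of $B$ of length at most $l$. Let $\VG(l)$, $\Geo(l)$, and $\Prim(l)$ be the probabilities that it is virtually geometric, geometric, and primitive, respectively. The main theorem of Cashen and Manning \cite{CM} says that $\VG(l)\leq\exp(b-al)$ for some $a>0$ and some $b$. They estimated the rate of decay experimentally, and asked whether $\VG(l)/\Geo(l)$ is bounded and whether it tends to $1$. We know of no later improvement of their upper bound. A lower bound comes from Puder and Wu's count of primitive words \cite{PW}.

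We determine $\VG(l)$ up to a factor $1+o(1)$, in every rank and for both choices of $B$:

\begin{reftheorem}\
\begin{enumerate}
\item If $r\geq3$ then $\VG(l)\sim\Geo(l)\sim\Prim(l)\sim c_B\, l\left(\frac{2r-3}{2r-1}\right)^l$, where
\[c_\F=\frac{4(r-1)^2}{(2r-3)(2r-5)},\qquad c_\C=\frac{4r(r-1)^2}{(r-2)(2r-1)(2r-3)}.\]
\item If $r=2$ and $B=\F$ then $3^{l/2}\,\VG(l)$ and $\VG(l)/\Geo(l)$ converge along even $l$ and along odd $l$. The limits of the former are positive, and those of the latter are greater than $1$.
\item If $r=2$ and $B=\C$ then
\[\VG(l)\sim\frac{7\zeta(7)}{9\pi^6}\cdot\frac{l^7}{3^l}\qquad\text{and}\qquad\frac{\VG(l)}{\Geo(l)}\to\zeta(7).\]
\end{enumerate}
\end{reftheorem}

These are Theorems \ref{main}, \ref{thm:twoF}, and \ref{thm:twoC}. Thus the ratio of Cashen and Manning is always bounded, and it tends to $1$ if and only if $r\geq 3$. We also find the exponential rate of $\VG(l)-\Geo(l)$ (Theorem~\ref{thm:second}), and the sharp exponents for random multiwords in the few relators and density models (Corollaries \ref{cor:few} and \ref{cor:density}).

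Here is the idea of the proof. We unfold the rose until the word is carried by a graph $\Gamma$ whose Whitehead graphs have no cut vertices. A virtually geometric word then has very few distinct subpaths in $\Gamma$, with a bound that does not depend on the cover in which the word becomes geometric. There are consequently only subexponentially many possibilities for the loop in $\Gamma$, and all exponential growth comes from the labelling of $\Gamma$. The labelling contributes a factor of $2r-3$ per edge, and a non-primitive word crosses every edge at least twice.

In rank two the counts for $\C$ are polynomial, and Sections \ref{sec:diagrams}--\ref{sec:ratio} use different tools. We count curves on a genus two handlebody by means of Dehn--Thurston coordinates and Mirzakhani's theorem, as Dunfield and D.~Thurston did in \cite{DT}, and show that a typical curve is determined by its word up to twists and a reflection. The factor $\zeta(7)$ comes from proper powers.

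\section{Carriers}\label{sec:carriers}
Graphs are finite, and morphisms take vertices to vertices and edges to edges. We write $|\Gamma|$ for the number of edges of $\Gamma$ and $b_1(\Gamma)$ for its first Betti number. Let $R$ be the rose with petals $x_1,\dots,x_r$.

By Stallings \cite{Sta83}, a morphism of connected graphs that is a homotopy equivalence factors as a sequence of folds followed by an embedding. Each of these folds is a homotopy equivalence. It identifies two edges having the same initial vertex and different terminal vertices.

Let $c\colon C\to G$ be an immersion of a disjoint union of subdivided circles. The \emph{Whitehead graph} at a vertex $v$ of $c(C)$ has a vertex for each half-edge of $c(C)$ at $v$, and an edge for each passage of $c$ through $v$. We call $c$ \emph{unfolded} if each of its Whitehead graphs is connected and has no cut vertex.

\begin{definition}
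Represent a list $\mw$ of non-trivial conjugacy classes by an immersion $C\to R$ of oriented circles. A \emph{carrier} for $\mw$ is a factorization $C\xrightarrow{c}G\to R$ into morphisms such that $G\to R$ is a homotopy equivalence. Its \emph{support} is $\Gamma=c(C)$, its \emph{shape} is the isomorphism class of $c\colon C\to\Gamma$, and its \emph{labelling} is the map $\Gamma\to R$. The carrier is \emph{unfolded} if $c$ is.
\end{definition}

The shape and labelling together determine $\mw$. The next two lemmas are forms of Whitehead's cut vertex lemma; compare \cite{Sta99,HW,Wil18}.

\begin{lemma}\label{lem:unfold}
Every list of non-trivial conjugacy classes has an unfolded carrier.
\end{lemma}
\begin{proof}
A support has at most $|C|$ vertices, so we may choose a carrier whose support $\Gamma$ has as many vertices as possible. Suppose that the Whitehead graph at $v$ is disconnected or has a cut vertex. Each of its components has at least two vertices, so in either case it has a vertex $h$ whose removal leaves a disconnected graph. Partition the half-edges of $G$ at $v$ other than $h$ into sets $P_1$ and $P_2$, each containing a half-edge of $\Gamma$, so that no passage of $c$ joins $P_1$ to $P_2$.

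Replace $v$ by two vertices $v_1$ and $v_2$, attaching $P_i$ to $v_i$. Replace the edge containing $h$ by two copies whose $h$--ends are at $v_1$ and $v_2$. The new graph folds onto $G$ by a homotopy equivalence. Each passage of $c$ through $v$ involves exactly one of the $P_i$. Sending it through $v_i$ lifts $c$ to the new graph. The new support has one more vertex, a contradiction.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $C\to\Delta\to G$ be morphisms whose composition is an unfolded immersion. If $\Delta\to G$ is a homotopy equivalence of connected graphs, then it is injective on the image of $C$.
\end{lemma}
\begin{proof}
Working backwards through a Stallings factorization, we may suppose that $\Delta\to G$ is a single fold, identifying vertices $v_1\neq v_2$. If it is not injective on the image of $C$, then that image contains both $v_1$ and $v_2$. The Whitehead graph at their common image is then the union of the images of the Whitehead graphs at $v_1$ and $v_2$. Each of these two subgraphs has at least two vertices. They share at most one, namely the terminal half-edge of the folded edge. Their union is therefore disconnected or has a cut vertex.
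\end{proof}

Let $\cG_n$ be the set of graphs with at most $n$ edges, with $b_1\leq r$, and with all valences at least two. It contains every support with $|C|\leq n$. The \emph{nodes} of such a graph are the vertices of valence at least three, together with one chosen vertex in each circle component. They cut the graph into at most $3r$ \emph{arcs}. Hence $\cG_n$ has $n^{O(1)}$ isomorphism classes, each with $n^{O(1)}$ automorphisms. Implied constants may depend on $r$ and on the number $k$ of circles.

\section{Subword Complexity}\label{sec:complexity}
Given a carrier and an oriented edge $e$ of its support, let $p_K(e)$ be the number of distinct edge paths of length $K$ that begin with $e$ and are images under $c$ of reduced paths in $C$. These paths may run around $C$ in either direction.

The following estimate is modelled on the linear complexity of interval exchanges \cite{Kea}. The dual graph argument in its proof is classical; compare \cite{Jac}.

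\begin{proposition}\label{prop:complexity}
For an unfolded carrier of a virtually geometric multiword and any $K\geq1$,
\[\sum_e\bigl(p_K(e)-1\bigr)\leq 12(r-1)(K-1),\]
where $e$ ranges over the oriented edges of the support.
\end{proposition}
\begin{proof}
Suppose the multiword becomes geometric in a subgroup of index $d$. Let $G'\to G$ be the corresponding cover and $\Gamma'$ the preimage of the support. The elevations are represented by a multicurve $\gamma$ in the boundary $S$ of an orientable handlebody of genus $g=d(r-1)+1$. The handlebody is homotopy equivalent to $G'$, which gives a $\pi_1$--surjective map $f\colon S\to G'$. Homotope $f$ so that it restricts on $\gamma$ to the elevations of $c$ and is transverse to the midpoints of edges. Up to multiplicity of edges, the Whitehead graphs of $f|_\gamma$ are those of $c$, so $f|_\gamma$ is unfolded.

Let $M\subset S$ be the preimage of the midpoints, and let $\Delta$ be the graph dual to $M$. Up to homotopy, $f$ factors through a morphism $\Delta\to G'$, which is therefore $\pi_1$--surjective. The components of $M$ dual to edges outside a maximal tree do not jointly separate $S$, so $b_1(\Delta)\leq g=b_1(G')$. Since free groups are Hopfian, $\Delta\to G'$ is a homotopy equivalence. Lemma~\ref{lem:embed}, applied to $\gamma\to\Delta\to G'$, shows that for each edge $e'$ of $\Gamma'$ all points of $\gamma$ over the midpoint of $e'$ lie on \emph{one} component $M_{e'}$ of $M$. Discard the other components of $M$. Call the arcs into which $\gamma$ cuts the $M_{e'}$ \emph{chords}.

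Cut $S$ along $\gamma\cup M$, and let $k(Q)$ be the number of corners of a piece $Q$. Each crossing gives four corners, so
\[\sum_Q\left(\frac{k(Q)}4-\chi(Q)\right)=-\chi(S)=2d(r-1).\]
The sides of $Q$ alternate between chords and arcs of $\gamma$, so $k(Q)$ is even and $Q$ has $k(Q)/2$ chord sides. No piece is a disc without corners, because every curve has a crossing. No piece is a bigon, because $f|_\gamma$ is an immersion. A rectangle contributes $0$ to the sum, and every other piece contributes at least $k(Q)/12$. Hence at most $12d(r-1)$ co-oriented chords point into a piece that is not a rectangle. Call these \emph{terminal}.

Every other co-oriented chord points into a rectangle, and has a \emph{successor}: the opposite side, co-oriented out of the rectangle. The successor map is injective. Call a co-oriented chord \emph{bad} if it reaches a terminal one in fewer than $K-1$ steps. There are at most $12d(r-1)(K-1)$ bad chords. At the two ends of a chord that is not bad, the strands of $\gamma$ read the same path of length $K$.

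Let $e'$ be one of the $d$ lifts of an oriented edge $e$, and co-orient $M_{e'}$ accordingly. The strands crossing $M_{e'}$ read exactly $p_K(e)$ paths of length $K$. Since $M_{e'}$ is connected, it contains at least $p_K(e)-1$ bad chords. Sum over all $e'$ and divide by $d$.
\end{proof}

\begin{remark}
In \cite{CM} a multiword is called \emph{full} if, up to inversion, it cyclically contains every reduced word of length three. For such a multiword $R$ is an unfolded carrier, and for $K=3$ the sum above is $8r^2(r-1)>24(r-1)$. So no full multiword is virtually geometric. The criterion in \cite[Section~6]{CM} reaches this conclusion under additional hypotheses on minimality and on syllables.
\end{remark}

\begin{corollary}\label{cor:shapes}
Fix $k$. The unfolded carriers of virtually geometric lists of $k$ classes of total length at most $n$ have at most $\exp(O(n^{2/3}\log n))$ shapes.
\end{corollary}
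\begin{proof}
We describe a shape in $O(n^{2/3}\log n)$ bits. The support $\Gamma$ and the lengths of the circles take $O(\log n)$ bits. Let $K=\lceil n^{1/3}\rceil$. Call an oriented edge \emph{late} if it is one of the last $K$ edges of an oriented arc of $\Gamma$. There are at most $6rK$ late edges, so by Proposition~\ref{prop:complexity} the sum of $p_K(e)$ over late edges is at most $18rK$. List the corresponding paths, using $O(K^2\log n)$ bits.

Cut each circle into blocks of length $K$ and a shorter remainder. The image of a block either is on the list or is determined by its first edge, so it takes $O(\log n)$ bits. There are at most $n/K$ blocks. The remainders take $O(K\log n)$ bits.
\end{proof}

\section{Labellings}\label{sec:labellings}
For $j\geq1$ set
\[\lambda_j=\max\{2(r-j)-1,\,1\}.\]
In particular $\lambda_1=2r-3$. A free group of rank at most $r-j$ has at most $2r\lambda_j^m$ reduced words of length $m$.

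For $\Delta\in\cG_n$, let $h(\Delta)$ be the largest value of $b_1$ on a connected subgraph with at most $\sqrt n$ edges. A morphism is \emph{tight} if it is surjective and is locally injective at each vertex of valence two.

\begin{lemma}\label{lem:tight}
If $\Delta',\Delta\in\cG_n$ and $h(\Delta)\leq r-j$, then the number of tight morphisms $\Delta'\to\Delta$ is at most $\exp(O(\sqrt n\log n))\,\lambda_j^{|\Delta'|-|\Delta|}$.
\end{lemma}
\begin{proof}
Let $Z$ be the union of the arcs of $\Delta$ of length at most $\sqrt n/(3r)$, and call the other arcs \emph{long}. Then $|Z|\leq\sqrt n$, so each component of $Z$ has $b_1\leq r-j$. Fix a maximal forest in $Z$.

A tight morphism sends each arc of $\Delta'$ to a reduced path. Cut these paths into pieces of two kinds: maximal subpaths in $Z$, and single passages along a long arc. Except at the ends of a path, a piece of the second kind runs the full length of its arc. There are thus $O(\sqrt n)$ pieces.

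A piece of the second kind is determined by its first edge and its length. A piece of the first kind is determined by its endpoints and by the reduced word that records its crossings of edges outside the forest. There are $\exp(O(\sqrt n\log n))$ choices for the first and last edges of all the pieces, their lengths, and the lengths of these words. By surjectivity, pieces of the second kind have total length at least $|\Delta|-\sqrt n$. The words therefore have total length at most $|\Delta'|-|\Delta|+\sqrt n$, and the bound follows.
\end{proof}

\begin{proposition}\label{prop:labellings}
Fix a shape $C\to\Gamma$ whose circles have lengths $n_1\geq\dots\geq n_k$, with sum $n$. The number of labellings of carriers with this shape is at most
\[\exp(O(\sqrt n\log n))\cdot\min\Bigl\{\lambda_1^{|\Gamma|},\ \prod_{j=1}^k\lambda_j^{n_j}\Bigr\}.\]
\end{proposition}
\begin{proof}
Given a carrier, factor $G\to R$ into folds. The images of $C$ form a sequence $\Gamma=\Gamma^0\to\Gamma^1\to\dots\to\Gamma^m\subset R$ in $\cG_n$. Since $C$ immerses onto each term, all compositions in this sequence are tight. Each step identifies at most one pair of vertices and one pair of edges. Being a restriction of a homotopy equivalence of graphs, it is injective on $H_1$. Hence $h$ is non-decreasing along the sequence.

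For $0\leq j\leq r$, let $\Delta_j$ be the first term with $h\geq r-j$, or the last term if there is none. The labelling factors as
\[\Gamma=\Delta_r\to\Delta_{r-1}\to\dots\to\Delta_0\to R.\]
Put $v_j=|\Delta_j|$, and put $n_j=0$ for $j>k$.

\begin{claim}
$v_j\leq r+\sqrt n+n_1+\dots+n_j$.
\end{claim}
\begin{claimproof}
The last term has at most $r$ edges, so we may assume that $\Delta_j$ has a connected subgraph $Z$ with $|Z|\leq\sqrt n$ and $b_1(Z)\geq r-j$. We enlarge $Z$, keeping its intersection with each component of $\Delta_j$ connected or empty. If $Z\neq\Delta_j$, pick an edge outside $Z$ that either touches $Z$ or lies in a component missing $Z$. Add to $Z$ the image of a circle of $C$ that crosses this edge. This raises $b_1(Z)$, because a connected subgraph that carries the fundamental group of a connected graph contains all its immersed loops. As $b_1(\Delta_j)\leq r$, we reach $\Delta_j$ after adding at most $j$ distinct circles.
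\end{claimproof}

There are $n^{O(1)}$ choices for the graphs $\Delta_j$, and at most $(2r)^{v_0}=\exp(O(\sqrt n))$ for the map $\Delta_0\to R$. Suppose $\Delta_j$ and $\Delta_{j-1}$ are different terms, and let $\Delta$ be the term just before $\Delta_{j-1}$. Then $h(\Delta)\leq r-j$ and $|\Delta|\geq v_{j-1}$. There are $n^{O(1)}$ choices for $\Delta\to\Delta_{j-1}$, and Lemma~\ref{lem:tight} applies to $\Delta_j\to\Delta$. For given $v_0,\dots,v_r$ there are therefore at most
\[\exp(O(\sqrt n\log n))\prod_{j=1}^r\lambda_j^{v_j-v_{j-1}}\]
labellings. The product is at most $\lambda_1^{|\Gamma|}$. It is also at most $\prod_{j=1}^r(\lambda_j/\lambda_{j+1})^{v_j}$, which by the claim is at most $\exp(O(\sqrt n))\prod_j\lambda_j^{n_j}$.
\end{proof}

\section{Virtual Geometricity is as Rare as Primitivity}\label{sec:main}
The second part of the next proposition uses the fact that a non-primitive loop crosses no edge exactly once. Puder \cite{Pud} exploits the same fact to count words by primitivity rank.

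\begin{proposition}\label{prop:count}\
\begin{enumerate}
\item Fix $k$. There are at most $e^{o(n)}\prod_j\lambda_j^{n_j}$ virtually geometric lists of conjugacy classes with lengths $n_1\geq\dots\geq n_k\geq 1$ summing to $n$.
\item There are at most $e^{o(n)}(2r-3)^{n/2}$ non-primitive, virtually geometric conjugacy classes of length $n$.
\end{enumerate}
In both cases $o(n)$ can be taken to be $O(n^{2/3}\log n)$.
\end{proposition}
\begin{proof}
Choose unfolded carriers by Lemma~\ref{lem:unfold}, and multiply the bounds of Corollary~\ref{cor:shapes} and Proposition~\ref{prop:labellings}. This gives (1). A loop that crosses some edge of $G$ exactly once is primitive in $\pi_1(G)=\F$. So in (2) the support has at most $n/2$ edges.
\end{proof}

We pass from conjugacy classes to words as follows. A class of length $n\geq1$ contains at most $n$ cyclically reduced words, and exactly $n$ if it is not a proper power. A cyclically reduced word of length $n\leq l$ is the cyclic reduction of exactly $(2r-1)^{\lfloor(l-n)/2\rfloor}$ words of length at most $l$. So if a conjugation invariant set contains $u_n$ cyclically reduced words of length $n$, its number of non-trivial elements of length at most $l$ is
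\begin{equation}\label{eq:conj}
\sum_{n=1}^l u_n(2r-1)^{\lfloor(l-n)/2\rfloor}.
\end{equation}
The numbers of all words of length at most $l$ in $\F$ and in $\C$ are asymptotic, respectively, to
\begin{equation}\label{eq:balls}
\frac{2r}{2r-2}(2r-1)^l\qquad\text{and}\qquad\frac{2r-1}{2r-2}(2r-1)^l.
\end{equation}

\begin{theorem}\label{thm:second}
Let $r\geq2$, and let $E(l)$ be either $\VG(l)-\Prim(l)$ or $\VG(l)-\Geo(l)$. Then
\[E(l)=\Theta\bigl((2r-1)^{-l/2}\bigr)\ \text{ if }B=\F,\qquad
E(l)=e^{o(l)}\left(\frac{\sqrt{2r-3}}{2r-1}\right)^{l}\ \text{ if }B=\C.\]
\end{theorem}
\begin{proof}
The upper bounds follow from Proposition~\ref{prop:count}(2), \eqref{eq:conj}, and \eqref{eq:balls}. For $B=\F$, note that $\sum_n e^{o(n)}\bigl(\frac{2r-3}{2r-1}\bigr)^{n/2}$ converges.

For the lower bounds, let $u\in\langle x_1,\dots,x_{r-1}\rangle$, let $t=x_ru$, and let $w_u=t^{-1}x_1^2tx_1^{-3}$. This word is virtually geometric in the free factor $\langle x_1,t\rangle$ by \cite[Section~6]{GW}. Pulling the cover back by a retraction from $\F$ just attaches $1$--handles to it, so $w_u$ is virtually geometric in $\F$. If $w_u$ were geometric, attaching a $2$--handle along it would give a compact $3$--manifold with fundamental group $BS(2,3)*F_{r-2}$. That is impossible by \cite{Hem}, since this group is not residually finite.

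The conjugates of a single $w_u$ give the lower bound for $B=\F$, and also for $B=\C$ when $r=2$. When $r\geq 3$, there are $(2r-3)^{m-1}$ words $u$ of length $m$ ending in $x_2$. They give distinct cyclically reduced words $w_u$ of length $2m+7$.
\end{proof}

\begin{theorem}\label{main}
If $r\geq3$ then $\VG(l)\sim\Geo(l)\sim\Prim(l)\sim c_B\,l\left(\frac{2r-3}{2r-1}\right)^l$, with $c_B$ as in the introduction.
\end{theorem}
\begin{proof}
Let $q=2r-3$ and $A=2r(2r-2)/q^2$. By \cite[Theorem~1.3]{PW}, the number of primitive conjugacy classes of length $n$ is asymptotic to $Aq^n$. The number of primitive words of length at most $l$ in $\C$ is therefore asymptotic to $Alq^l\cdot q/(q-1)$. By \eqref{eq:conj}, the number in $\F$ is asymptotic to
\[Alq^l\sum_{m\geq0}q^{-m}(q+2)^{\lfloor m/2\rfloor}=Alq^l\cdot\frac{q}{q-2}.\]
Dividing by \eqref{eq:balls} gives the formula for $\Prim(l)$. Since $q>\sqrt{2r-1}$, Theorem~\ref{thm:second} shows that $\VG(l)-\Prim(l)$ is exponentially smaller.
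\end{proof}

\begin{theorem}\label{thm:twoF}
Let $r=2$ and $B=\F$. Let $u_n$ be the number of cyclically reduced, virtually geometric words of length $n$, and let $\epsilon\in\{0,1\}$. As $l\to\infty$ with $l\equiv\epsilon\pmod 2$,
\[3^{l/2}\,\VG(l)\to\frac12\sum_{n\geq1}u_n3^{\lfloor(\epsilon-n)/2\rfloor-\epsilon/2}\in(0,\infty),\]
and $\VG(l)/\Geo(l)$ tends to a finite limit greater than $1$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:count}(1) gives $u_n\leq e^{o(n)}$, so the series converges. The limit follows from \eqref{eq:conj} and \eqref{eq:balls}. The same argument applies to geometric words. Their series is positive, and is strictly smaller because it omits $x_2^{-1}x_1^2x_2x_1^{-3}$.
\end{proof}

Next we sharpen the two corollaries on multiwords in \cite{CM}. In both statements the words are drawn independently and uniformly from the words of $B$ of length at most $l$. Put $\mu_j=\lambda_j$ if $B=\C$, and $\mu_j=\max\{\lambda_j,\sqrt{2r-1}\}$ if $B=\F$.

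\begin{corollary}[Few Relators Model]\label{cor:few}
For fixed $k\geq1$, the probability that $k$ random words form a virtually geometric multiword is
\[e^{o(l)}\prod_{j=1}^k\left(\frac{\mu_j}{2r-1}\right)^l.\]
\end{corollary}
\begin{proof}
For the upper bound, discard trivial words and sort the others by cyclic length. A class of length $n_j$ has at most $l$ representatives in $\C$, and at most $l(2r-1)^{(l-n_j)/2}$ of length at most $l$ in $\F$. Apply Proposition~\ref{prop:count}(1) and sum over the polynomially many choices of lengths.

For the lower bound, if $j<r$ and $\mu_j=\lambda_j$, let $w_j=x_{r-j+1}u_j$, where $u_j$ is any word of length $l-1$ in $x_1,\dots,x_{r-j}$. Otherwise let $w_j$ be any conjugate of $x_1$ in $B$ of length at most $l$. The number of choices for $w_j$ is at least a constant times $\mu_j^l$. Up to conjugation and repetition these words are part of a basis, so they form a geometric multiword.
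\end{proof}

\begin{corollary}[Density Model]\label{cor:density}
Let $0<d\leq1$ and $N=\lfloor(2r-1)^{dl}\rfloor$. The probability that $N$ random words form a virtually geometric multiword is $(2r-1)^{-(\theta+o(1))Nl}$, where $\theta=1$ if $B=\C$ and $\theta=1/2$ if $B=\F$.
\end{corollary}
\begin{proof}
The lower bound is the probability that every word is conjugate to $x_1$. For the upper bound, apply Corollary~\ref{cor:few} to $\lfloor N/k\rfloor$ disjoint groups of $k$ words. Then let $k$ be large, noting that $\mu_j=(2r-1)^{1-\theta}$ for $j\geq r$.
\end{proof}

\section{Genus Two Diagrams}\label{sec:diagrams}
From now on $r=2$. Call a multiword \emph{realizable} if it is geometric or non-orientably geometric.

Given a basis $(x,y)$ of a free group of rank two, identify the group with the fundamental group of a theta graph with edges $e_1,e_2,e_3$, so that $x=e_1\bar e_3$ and $y=e_2\bar e_3$.

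\begin{definition}
A \emph{diagram} for the basis $(x,y)$ consists of a handlebody, orientable or not, made of two balls glued along discs $D_1,D_2,D_3$ dual to $e_1,e_2,e_3$, together with a multicurve $\gamma$ in its boundary whose components read non-empty, cyclically reduced edge paths. Its \emph{weights} are $n_i=\#(\gamma\cap D_i)$.
\end{definition}

The weights $n_1$ and $n_2$ count the letters $x^{\pm1}$ and $y^{\pm1}$ in the cyclically reduced multiword that $\gamma$ represents. The curves $\partial D_i$ cut the boundary into two pairs of pants. In each, $\gamma$ has a \emph{band} of $(n_i+n_j-n_k)/2$ parallel arcs from $\partial D_i$ to $\partial D_j$, for $\{i,j,k\}=\{1,2,3\}$. So the weights have even sum and satisfy the triangle inequalities. Up to inversion of its words, the multiword is determined by the weights and three \emph{gluings}. The $i$th gluing is a bijection of two cyclically ordered sets of $n_i$ points that preserves or reverses the order.

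\begin{lemma}\label{lem:diagram}
Let $H$ be a genus two handlebody and $\gamma\subset\partial H$ a multicurve with no component trivial in $\pi_1(H)$. For every basis of $\pi_1(H)$ there are discs making $(H,\gamma)$ a diagram for that basis.
\end{lemma}
\begin{proof}
A pair of discs that cuts $H$ into a ball cuts $\partial H$ into a sphere with four holes $D_1^\pm,D_2^\pm$. Call the pair \emph{good} if no arc of $\gamma$ joins a hole to itself. A pair meeting $\gamma$ in the fewest points is good. Indeed, surgery of $D_i$ along such an arc gives two discs with fewer intersections, and one of them separates $D_i^+$ from $D_i^-$ and can replace $D_i$.

Given a good pair, we find a curve that separates $D_1^+,D_2^+$ from $D_1^-,D_2^-$ and meets each arc of $\gamma$ at most once. The holes $D_i^+$ and $D_i^-$ carry equally many endpoints, so the number $s$ of arcs from $D_1^+$ to $D_2^+$ equals the number from $D_1^-$ to $D_2^-$.

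If $s>0$, then $D_1^-$ and $D_2^-$ lie in the same complementary disc of the union of $D_1^+$, $D_2^+$, and the $s$ arcs between them. Take a curve just inside that disc.

If $s=0$, cut first along the arcs ending on $D_1^+$. Every resulting region touches $D_1^+$. All remaining arcs end on $D_2^+$, so they cut the region containing $D_2^+$ into regions that all touch $D_2^+$. One of these still touches $D_1^+$. Join $D_1^+$ to $D_2^+$ through it, and take the boundary of a neighborhood of the two holes and this arc.

In either case the curve bounds a disc $D_3$ in the ball, which gives a diagram. Any two of $D_1,D_2,D_3$ then form a good pair. Since the signs of the holes were assigned arbitrarily, the set of bases dual to good pairs is closed under elementary Nielsen moves. So it contains every basis.
\end{proof}

\begin{lemma}\label{lem:bounds}
Measure length in the basis $(x,y)$.
\begin{enumerate}
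\item There are $O(X^3Y^3)$ realizable classes with $1\leq n_1\leq X$ and $1\leq n_2\leq Y$.
\item There are $O(l^5)$ classes $w$ of length at most $l$, not conjugate into $\langle x\rangle$, such that $\{w,x\}$ is realizable.
\item There are $o(l^6)$ non-orientably geometric classes of length at most $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:diagram} it suffices to count diagrams.

(1) Given $n_1$ and $n_2$, there are at most $\min\{n_1,n_2\}+1$ values of $n_3$, and at most $8n_1n_2(n_1+n_2)$ triples of gluings for each. This makes $O(n_1^2n_2^2)$ in all.

(2) The curve representing $x$ has one arc in each pair of pants, in the band from $\partial D_1$ to $\partial D_3$. If neither arc were outermost in its band, their four neighbors would close up into further curves missing $D_2$. But the only other curve represents $w$, and it meets $D_2$. So, given the weights, there are $O(l)$ choices for the two arcs. They determine the first and third gluings up to two choices each. There are $O(l)$ choices for the second gluing and $O(l^3)$ for the weights.

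(3) There are finitely many handlebodies with labelled balls and discs. Fix a hyperbolic metric on the boundary of each. Every gluing can be made with less than a full twist, so the class is represented by an essential simple closed curve of hyperbolic length $O(l)$. Such a curve is homotopic to a simple closed geodesic or to the double of one. A closed non-orientable hyperbolic surface with $\chi=-2$ has $o(L^6)$ simple closed geodesics of length at most $L$. This is \cite[Theorem~1.1]{Gen}, summed over the finitely many topological types; Gendulphe deduces it from a theorem of Danthony and Nogueira \cite{DN}.
\end{proof}

Now let $H$ be the orientable handlebody of genus two, and let $\mathcal{ML}$ be the space of measured laminations on $\partial H$, with the Thurston measure. A \emph{meridian} is the boundary of an essential disc. We need three known results.

\begin{theorem}[{\cite{Mir,DGZZ}}]\label{thm:mirzakhani}
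Let $\Omega\subset\mathcal{ML}$ be bounded, with positive measure and null boundary. The proportion of the integral points of $l\Omega$ that are single curves of weight one tends to $245/\pi^6$.
\end{theorem}

Mirzakhani \cite{Mir} proved that the limit exists and is independent of $\Omega$. Its value is $(\frac{16}{945}+\frac1{2835})\cdot 15/\zeta(6)=245/\pi^6$, by the genus two computation in \cite[Table~1]{DGZZ}.

\begin{theorem}[{\cite{Ker,Gad,Mas}}]\label{thm:kerckhoff}
The closure of the set of meridians has measure zero in $\mathcal{PML}$. Almost every measured lamination is filling and uniquely ergodic, and so has zero intersection number only with its own multiples.
\end{theorem}

\begin{theorem}[{\cite{Joh}}]\label{thm:johannson}
Suppose a simple closed curve $\gamma\subset\partial H$ meets every essential disc and every essential annulus of $H$. Then $\gamma$ does not represent a proper power. If a simple closed curve $\gamma'\subset\partial H$ is homotopic to $\gamma$ in $H$, then some homeomorphism of $H$ homotopic to the identity takes $\gamma$ to $\gamma'$.
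\end{theorem}

These are the annulus theorem and the acylindrical case of Johannson's classification of homotopy equivalences, for $H$ pared along $\gamma$ and along $\gamma'$; see also \cite[Section~2.11]{CMc}. The surface $\partial H\setminus\gamma'$ is incompressible too, because incompressibility is equivalent to the word lying in no proper free factor \cite{Sta99}.

\begin{proposition}\label{prop:geometric}
The number of geometric conjugacy classes of length at most $l$ is asymptotic to $\frac{49}{36\pi^6}l^6$. Only $o(l^6)$ of them are proper powers.
\end{proposition}
\begin{proof}
Take $H$ to be a neighborhood in $\mathbb{R}^3$ of a planar theta graph, and let $\rho$ be reflection in the plane. Use Dehn--Thurston coordinates $(n_i,t_i)$ on $\mathcal{ML}$ for the curves $\partial D_i$, as in \cite{PH}. Integral points have $n_1+n_2+n_3$ even. The twist about $\partial D_i$ adds $n_i$ to $t_i$ and does not change the word. Define $\Omega$ by the triangle inequalities on the $n_i$, by $n_1+n_2\leq1$, and by $0\leq t_i<n_i$.

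Diagrams with a zero weight account for only $O(l)$ classes. By Lemma~\ref{lem:diagram}, the other non-trivial geometric classes of length at most $l$ are exactly those read by oriented single curves in $l\Omega$. The number of integral points of $l\Omega$ is
\[\sum n_1n_2n_3\sim\sum_{n_1+n_2\leq l}n_1^2n_2^2\sim\frac{l^6}{180}.\]
By Theorem~\ref{thm:mirzakhani}, the number of single curves is asymptotic to $\frac{49}{36\pi^6}l^6$.

Call such a curve $\gamma$ \emph{typical} if:
\begin{itemize}
\item[(a)] all of its bands are non-empty,
\item[(b)] $\rho\gamma$ is not obtained from $\gamma$ by twists about the $\partial D_i$, and
\item[(c)] $\gamma$ has distance at least three from every meridian in the curve complex.
\end{itemize}
Condition (a) fails for $O(l^5)$ curves. For fixed weights, $\rho$ acts by $t_i\mapsto\text{constant}-t_i$, so (b) fails for $O(l^3)$ curves. Suppose curves failing (c) converge in $\mathcal{PML}$ to a filling, uniquely ergodic lamination. By continuity of intersection number, curves disjoint from them converge to it as well. Repeating this, the lamination is a limit of meridians. By Theorem~\ref{thm:kerckhoff}, the curves failing (c) lie in a closed cone of measure zero, so $o(l^6)$ of them lie in $l\Omega$.

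Boundary compression of an essential annulus in $H$ yields a meridian disjoint from it. Hence (c) implies the hypothesis of Theorem~\ref{thm:johannson}. In particular, typical curves do not represent proper powers.

\begin{claim}
If $\gamma$ is typical and $\gamma'\in l\Omega$ represents the same class, then $\gamma'$ is obtained from $\gamma$ or $\rho\gamma$ by twists about the $\partial D_i$.
\end{claim}
\begin{claimproof}
Let $\phi$ be the homeomorphism of Theorem~\ref{thm:johannson}, and let $\tilde\phi$ be a lift to the universal cover $\tilde H$ that fixes every end. Let $D$ be a lift of some $D_i$, and let $D'=\tilde\phi^{-1}(D)$. These two discs induce the same partition of the ends, into a positive and a negative part. Since $\gamma$ and $\gamma'$ both read reduced paths, each lift of $\gamma$ crosses each of $D$ and $D'$ at most once. A lift whose ends have the same sign therefore misses both.

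Let $P\subset\partial\tilde H$ be a finite, connected union of lifted pairs of pants with $\partial D$ and $\partial D'$ in its interior. It is a sphere with holes. Let $Y^+$ be the union of the boundary circles of $P$ on the positive side of $D$ and the arcs of lifts of $\gamma$ that join two such circles. Define $Y^-$ likewise. Both $\partial D$ and $\partial D'$ miss $Y^\pm$ and separate $Y^+$ from $Y^-$.

The sets $Y^\pm$ are connected. For a single pair of pants on one side of $D$ this is (a). Attaching another pair of pants replaces one circle by two, which are joined by an arc by (a), and extends each arc that ended on the old circle to one of the new ones.

The interior of $P\setminus(Y^+\cup Y^-)$ thus consists of discs and one annulus, and $\partial D$ and $\partial D'$ are both cores of the annulus. So $\phi$ preserves each $\partial D_i$ up to isotopy, and we may assume that it preserves each of them. It does not exchange the two pairs of pants, since it is homotopic to the identity. One of $\phi$ and $\phi\rho$ preserves orientation, and on $\partial H$ that one is isotopic to a product of twists about the $\partial D_i$.
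\end{claimproof}

No non-trivial element of $\F$ is conjugate to its inverse. So the class of an oriented typical curve is read by exactly two oriented curves in $l\Omega$, both typical. Every curve has two orientations, so there are as many such classes as there are typical curves. The remaining curves read $o(l^6)$ classes.
\end{proof}

\section{Relative Splittings in Rank Two}\label{sec:splittings}
This section bounds the number of virtually geometric words that are not realizable. We use freely Nielsen's theorem that a basis, or a primitive element, of $\F$ is determined up to conjugacy by its image in $\Z^2$. We view $R$ as a spine of a one-holed torus $T$. Up to conjugacy, every basis is represented by two simple closed curves in $T$ that cross once.

\begin{definition}
A \emph{vertex subgroup} is a subgroup $V=\langle x,y\rangle$, with distinguished cyclic subgroup $\langle x\rangle$, such that for some basis $(a,b)$ of $\F$ one of the following holds:
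\begin{itemize}
\item[(I)] $x=a^k$ and $y=b^m$, with $k\geq2$ and $m\geq1$;
\item[(II)] $x=a^k$ and $y=ba^mb^{-1}$, with $k,m\geq1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:jsj}
Suppose $w$ is virtually geometric, not realizable, and not a proper power. Then, after conjugation, $w$ lies in a vertex subgroup $V$ in which $\{w,x\}$ is realizable.
\end{lemma}
\begin{proof}
The word $w$ is not a power of a primitive element, so $\F$ has no free splitting relative to $w$. Consider the relative JSJ decomposition of \cite{Cas}. It is a graph of groups with infinite cyclic edge groups, in which $w$ is elliptic and each edge joins a cyclic vertex group to a non-cyclic one. The edge groups at a non-cyclic vertex group $V$ are pairwise non-conjugate maximal cyclic subgroups of $V$. By \cite[Theorem~5.12]{Cas}, their generators and the conjugates of $w$ that lie in $V$ form a realizable multiword in $V$.

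By Euler characteristic there is exactly one non-cyclic vertex group $V$, and it has rank two. A finite graph of finitely generated groups with infinite cyclic edge groups has one-ended fundamental group if no vertex group splits freely relative to its edge groups \cite[Theorem~18]{Wil12}. So $V$ does split freely relative to its edge groups. We may therefore write $V=\langle x\rangle*\langle y\rangle$, with at most two edges, whose groups are $\langle x\rangle$ and $\langle y\rangle$.

If there are two edges leading to the same cyclic vertex, the presentation of $\F$ as a graph of groups gives (II). Otherwise $\F$ is obtained from $V$ by adjoining roots $a$ of $x$ and $b$ of $y$. We have $V\neq\F$ because $w$ is not realizable, so after possibly exchanging $x$ and $y$ we get (I). In both cases $\langle x\rangle$ is an edge group. The cyclic vertex groups are generated by primitive elements, so $w$ is conjugate into $V$.
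\end{proof}

For a vertex subgroup $V$, let $\Gamma_V$ be the core of the corresponding cover of $R$. Let $L(V)$ be the greatest length of a non-separating arc of $\Gamma_V$.

\begin{lemma}\label{lem:sum}
The sum of $L(V)^{-3}$ over all conjugacy classes of vertex subgroups is finite.
\end{lemma}
\begin{proof}
Let $\alpha=\|a\|$ and $\beta=\|b\|$. Changing signs of rows and columns makes any matrix in $GL_2(\Z)$ non-negative, and a non-negative one is a product of non-negative elementary matrices and permutations. So, after conjugating and inverting some of $a,b,x_1,x_2$, the words $a$ and $b$ are positive. It follows that there are $O(\alpha)$ primitive classes of length $\alpha$. There are also only $O(1)$ conjugacy classes of bases with given $(\alpha,\beta)$, since the column sums and determinant determine a non-negative unimodular matrix up to two choices.

The graph $\Gamma_V$ has at most three arcs. In the cover of $T$ it thickens to an orientable surface $\Sigma$ with $\chi(\Sigma)=-1$. The boundary loops of $\Sigma$ are cyclically reduced, and together they cross each edge once in each direction.

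In case (I), take $a$ and $b$ positive. The elements $x$ and $y$ are represented by elevations of $a$ and $b$. These cross, and always with the same sign. So $\Sigma$ is a one-holed torus, $\Gamma_V$ has no separating edge, and $2|\Gamma_V|=\|[x,y]\|$. For non-commuting positive words $u$ and $v$ we have $\|[u,v]\|=2(|u|+|v|-\delta)$, where $\delta$ is the total length of the longest common prefix and the longest common suffix of $uv$ and $vu$. The prefix is also the longest common prefix of $uuu\cdots$ and $vvv\cdots$, and similarly for the suffix. So $\delta$ is unchanged when $u$ and $v$ are replaced by positive powers. Since $\|[a,b]\|=4$,
\[3L(V)\geq|\Gamma_V|=(k-1)\alpha+(m-1)\beta+2.\]

In case (II), take $a$ positive. The basis elements $x$ and $y$ of $V$ are represented by disjoint elevations of $a$. So $\Sigma$ is a pair of pants and they are two of its boundary loops. As they read positive words, neither crosses an edge in both directions. So neither crosses an edge twice, or crosses a separating edge. Hence $3L(V)\geq\max\{k,m\}\alpha$.

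Given $a$, the elements completing it to a basis are the $a^ib^{\pm1}a^j$. So the class of $a$ and the numbers $k$ and $m$ determine $V$ up to $2k$ choices in case (I) with $m=1$, and up to two choices in case (II). Treating case (I) with $m=1$, case (I) with $m\geq2$, and case (II) in turn, the sum is at most a constant times
\[\sum_{k,\alpha}\frac{k\alpha}{(k\alpha)^3}+\sum_{k,m,\alpha,\beta}\frac1{(k\alpha+m\beta)^3}+\sum_{k,m,\alpha}\frac{\alpha}{(\max\{k,m\}\alpha)^3}.\]
All three series converge, the second because $(k\alpha+m\beta)^3\geq(k\alpha m\beta)^{3/2}$.
\end{proof}

Primitive elements of $V$ may avoid the long arc of $\Gamma_V$, so we count them separately.

\begin{lemma}\label{lem:exceptional}
There are $O(l^4\log^2l)$ classes of length at most $l$ that are primitive in some vertex subgroup and are not powers of primitive elements of $\F$.
\end{lemma}
\begin{proof}
We show that these classes lie in $O(l^2\log^2l)$ automorphic orbits, and that every orbit has $O(l^2)$ classes of length at most $l$, with a uniform constant.

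Let $w\in V$ be such a word, written as a cyclic word in $a$ and $b$. Let $p,q,s,t$ count its subwords $a^{\pm2}$, $b^{\pm2}$, $(ab)^{\pm1}$, $(ab^{-1})^{\pm1}$, respectively. It has $s+t$ maximal subwords that are powers of $a$, and as many that are powers of $b$. The moves $a\mapsto ab^{\pm1}$ and $b\mapsto ba^{\pm1}$ change its length by $p\pm(s-t)$ and $q\pm(s-t)$. By Whitehead's theorem, it has minimal length in its orbit if $|s-t|\leq\min\{p,q\}$.

In case (II) we have $s=t$. In case (I) we have $p\geq s+t$, and also $q\geq s+t$ if $m\geq2$. If $m=1$, replace $b$ by the element $ba^{jk}$ that makes $w$ shortest. This does not change $V$. The moves $y\mapsto yx^{\pm1}$ change the number of letters $x^{\pm1}$ by $q\pm(s-t)$, so now $q\geq|s-t|$.

In every case, then, $w$ has length at most $l$ in the basis $(a,b)$. Let $i$ and $j$ be its exponent sums in $x$ and $y$. They are non-zero, since $w$ is primitive in $V$ and is not conjugate to $x^{\pm1}$ or $y^{\pm1}$. They satisfy $k|i|\leq l$ and $m|j|\leq l$. There are $O(l^2\log^2l)$ such quadruples $(i,j,k,m)$. The quadruple and the case determine the orbit of $w$.

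Now fix any non-trivial $w$. For $v\in\Z^2=H_1(T)$, let $\nu(v)$ be the geometric intersection number of $w$ with the family of parallel simple curves in the class $v$. Then $\nu(jv)=|j|\nu(v)$. Resolving the crossings of two such families according to their orientations shows that $\nu(u+v)\leq\nu(u)+\nu(v)$. Every class in the orbit is obtained by writing $w$ in some basis. If the basis has image $(u,v)$ in $\Z^2$, the resulting length is at least $\nu(u)+\nu(v)$.

Suppose $\nu$ is positive on non-zero vectors. Distinct vectors with $\nu\leq l$ are then distinct modulo $2l+1$, so there are at most $(2l+1)^2$ of them. Since the Farey graph is planar, they form $O(l^2)$ bases.

Otherwise, $\nu(z)=0$ for some primitive vector $z$. Then $\nu(v)=c\,|\det(z,v)|$ for an integer $c\geq0$, and the Dehn twist about $z$ fixes the class of $w$. Up to this twist, a basis $(u,v)$ is determined by $\det(z,u)$, $\det(z,v)$, and its orientation. This gives $O(l^2)$ classes if $c\geq1$. If $c=0$ then $w$ is peripheral in $T$, and its orbit has two classes.
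\end{proof}

\begin{proposition}\label{prop:negligible}
There are $o(l^6)$ virtually geometric classes of length at most $l$ that are neither geometric nor proper powers.
\end{proposition}
\begin{proof}
For a vertex subgroup $V$, let $N_V(l)$ count the conjugacy classes $w$ of $V$ such that $\|w\|\leq l$, the multiword $\{w,x\}$ is realizable in $V$, and $w$ is not a power of a primitive element of $V$. By Lemmas \ref{lem:bounds}(3), \ref{lem:jsj}, and \ref{lem:exceptional}, it suffices to show that $\sum_VN_V(l)=o(l^6)$.

Choose a maximal tree of $\Gamma_V$ that omits an edge of a non-separating arc of length $L(V)$. In the dual basis of $V$, the classes counted by $N_V(l)$ have weights $1\leq n_1\leq l/L(V)$ and $1\leq n_2\leq l$. Lemma~\ref{lem:bounds}(1) bounds $N_V(l)/l^6$ by an absolute constant times $L(V)^{-3}$, which is summable by Lemma~\ref{lem:sum}.

For fixed $V$, cyclic length in the basis $(x,y)$ is at most a constant times $\|w\|$. So $N_V(l)/l^6\to0$, by Lemma~\ref{lem:bounds}(2). Dominated convergence completes the proof.
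\end{proof}

\section{The Ratio in Rank Two}\label{sec:ratio}

\begin{lemma}\label{lem:powers}
For $v\neq1$ and $k\geq1$, the word $v^k$ is virtually geometric if and only if $v$ is.
\end{lemma}
\begin{proof}
We may take $v$ cyclically reduced. Completing the circle that reads $v^k$ to a finite cover of $R$ gives a finite quotient of $\F$ in which $k$ divides the order of $v$. In the corresponding regular cover, and in every finite regular cover of $R$ above it, $v$ and $v^k$ have the same elevations up to repetition. Every finite cover is covered by one of these.
\end{proof}

\begin{theorem}\label{thm:twoC}
If $r=2$ and $B=\C$ then
\[\Geo(l)\sim\frac{7}{9\pi^6}\cdot\frac{l^7}{3^l}\qquad\text{and}\qquad\VG(l)\sim\frac{7\zeta(7)}{9\pi^6}\cdot\frac{l^7}{3^l}.\]
\end{theorem}
\begin{proof}
A class of length $n$ contains at most $n$ cyclically reduced words, with equality unless it is a proper power. By Proposition~\ref{prop:geometric} and partial summation, the number of geometric words of length at most $l$ in $\C$ is asymptotic to
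\[\frac67\cdot\frac{49}{36\pi^6}\,l^7=\frac{7}{6\pi^6}\,l^7.\]
By Proposition~\ref{prop:negligible}, so is the number $U(l)$ of virtually geometric words of length at most $l$ in $\C$ that are not proper powers.

Every non-trivial word of $\C$ is uniquely of the form $v^k$, where $k\geq 1$ and $v\in\C$ is not a proper power. By Lemma~\ref{lem:powers}, the number of non-trivial virtually geometric words of length at most $l$ in $\C$ is $\sum_{k\geq1}U(l/k)$. By dominated convergence, this is asymptotic to $\zeta(7)\frac{7}{6\pi^6}l^7$. Finally, divide by $\frac32\cdot3^l$, as given by \eqref{eq:balls}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CMc} R.~D. Canary and D.~McCullough, \emph{Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups}, Mem. Amer. Math. Soc. \textbf{172} (2004).
\bibitem{Cas} C.~H. Cashen, \emph{Splitting line patterns in free groups}, Algebr. Geom. Topol. \textbf{16} (2016).
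\bibitem{CM} C.~H. Cashen and J.~F. Manning, \emph{Virtual geometricity is rare}, LMS J. Comput. Math. \textbf{18} (2015), arXiv:1407.7834.
\bibitem{DN} C.~Danthony and A.~Nogueira, \emph{Measured foliations on nonorientable surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{23} (1990).
\bibitem{DGZZ} V.~Delecroix, \'E.~Goujard, P.~Zograf, and A.~Zorich, \emph{Masur--Veech volumes, frequencies of simple closed geodesics, and intersection numbers of moduli spaces of curves}, Duke Math. J. \textbf{170} (2021), arXiv:2011.05306.
\bibitem{DT} N.~M. Dunfield and D.~P. Thurston, \emph{A random tunnel number one 3-manifold does not fiber over the circle}, Geom. Topol. \textbf{10} (2006).
\bibitem{Gad} V.~Gadre, \emph{The limit set of the handlebody set has measure zero}, arXiv:1105.2980.
\bibitem{Gen} M.~Gendulphe, \emph{What's wrong with the growth of simple closed geodesics on nonorientable hyperbolic surfaces}, arXiv:1706.08798.
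\bibitem{GW} C.~Gordon and H.~Wilton, \emph{On surface subgroups of doubles of free groups}, J. Lond. Math. Soc. \textbf{82} (2010).
\bibitem{Hem} J.~Hempel, \emph{Residual finiteness for 3-manifolds}, Combinatorial group theory and topology, Ann. of Math. Stud. \textbf{111}, 1987.
\bibitem{HW} M.~Heusener and R.~Weidmann, \emph{A remark on Whitehead's cut-vertex lemma}, J. Group Theory \textbf{22} (2019).
\bibitem{Jac} W.~Jaco, \emph{Heegaard splittings and splitting homomorphisms}, Trans. Amer. Math. Soc. \textbf{144} (1969).
\bibitem{Joh} K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. \textbf{761}, Springer, 1979.
\bibitem{Kea} M.~Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975).
\bibitem{Ker} S.~P. Kerckhoff, \emph{The measure of the limit set of the handlebody group}, Topology \textbf{29} (1990).
\bibitem{Man} J.~F. Manning, \emph{Virtually geometric words and Whitehead's algorithm}, Math. Res. Lett. \textbf{17} (2010).
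\bibitem{Mas} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982).
\bibitem{Mir} M.~Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. \textbf{168} (2008).
\bibitem{PH} R.~C. Penner and J.~L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. \textbf{125}, 1992.
\bibitem{Pud} D.~Puder, \emph{Expansion of random graphs: new proofs, new results}, Invent. Math. \textbf{201} (2015).
\bibitem{PW} D.~Puder and C.~Wu, \emph{Growth of primitive elements in free groups}, J. Lond. Math. Soc. \textbf{90} (2014), arXiv:1304.7979.
\bibitem{Sta83} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983).
\bibitem{Sta99} J.~R. Stallings, \emph{Whitehead graphs on handlebodies}, Geometric group theory down under, de Gruyter, 1999.
\bibitem{Wil12} H.~Wilton, \emph{One-ended subgroups of graphs of free groups with cyclic edge groups}, Geom. Topol. \textbf{16} (2012).
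\bibitem{Wil18} H.~Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. \textbf{31} (2018).
\bibitem{Yuk} E.~Y\"uksel, \emph{Geometric curve homology and non-virtually geometric words in free groups}, arXiv:2612.34424.
\end{thebibliography}

\end{document}
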